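\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\LMN}{\mathrm{L}(M,N)}

\title[The exact loss in Weierstrass division]{The exact loss of regularity in ultradifferentiable Weierstrass division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC_M\subset\cC_N$ be strongly regular Denjoy--Carleman classes and let $\varphi(x,t)$ be a germ of class $\cC_M$, of finite order $d$ in $x$. We show that Weierstrass division by $\varphi$ is possible from $\cC_M$ into $\cC_N$ if and only if $\nabla_t\varphi$ satisfies an explicit inequality. For every real-analytic $\varphi$, it follows that there is a smallest class in which quotients and remainders can be chosen. This class is $\cC_{M^\omega}$, where $\omega$ is a rational number between $1$ and $d$ depending only on $\varphi$. No assumption is made on the zeros of $\varphi$. This sharpens and extends estimates of Bronshtein, of Chaumat--Chollet and of Thilliez.
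\end{abstract}

\maketitle

\section*{Introduction}

Let $\varphi(x,t)$ be a smooth germ at the origin of $\R\times\R^m$ such that $\varphi(\cdot,0)$ has a zero of finite order $d\geq1$ at $0$. We call such a germ a \emph{divisor of order $d$}. The model is a Weierstrass polynomial
\begin{equation}\label{weier}
P(x,t)=x^d+a_1(t)x^{d-1}+\cdots+a_d(t),\qquad a_1(0)=\cdots=a_d(0)=0.
\end{equation}
To divide a germ $f$ by $\varphi$ is to write
\begin{equation}\label{div}
f(x,t)=\varphi(x,t)q(x,t)+\sum_{j=0}^{d-1}r_j(t)x^j.
\end{equation}
This can always be done within analytic germs, by the theorem of Weierstrass, and within smooth germs, by that of Malgrange and Mather \cite{Mal,Mat}. In a Denjoy--Carleman class $\cC_M$, on the other hand, $q$ and the $r_j$ may have to be taken in a larger class $\cC_N$. The problem is to find which classes $\cC_N$ will do for a given divisor.

For quasianalytic classes other than the analytic one, the polynomials that cause no loss are known. They are the hyperbolic ones, whose roots are all real: necessity is due to Childress \cite{Chi} and sufficiency to Chaumat and Chollet \cite{CC2}. We are concerned here with \emph{strongly regular} classes, such as the Gevrey classes given by $M_j=(j!)^\alpha$, $\alpha>0$. Write $M^s=((M_j)^s)_{j\geq0}$. For a polynomial with coefficients of class $\cC_M$, one can always take $N=M^d$, and one can take $N=M$ in the hyperbolic case. Both facts were found by Bronshtein \cite{Bro2} for Gevrey classes and by Chaumat and Chollet \cite{CC1,CC2} in general; we follow the account given in \cite{Th}.

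The work closest to ours is that of Thilliez \cite{Th}. He considers a real-analytic polynomial $P$ and the set $\Gamma$ swept out by its complex roots for small real $t$. He assumes that $\Gamma$ lies in the union of the real axis and of finitely many regular analytic arcs issuing from $0$, any two of these sets being $1$-regularly separated. He then obtains $N=M^\sigma$, where $\sigma$ is the least exponent $s\geq1$ such that $|\Im\tau|\geq c\operatorname{dist}(z,\Gamma)^s$ at the small complex zeros $(z,\tau)$ of $P$. He shows that this is optimal for $x^d-t^2$, and suggests that some of the assumptions on $\Gamma$ might be unnecessary. Sharp results in two variables are also known for a different question, the regularity of a quotient $f/\varphi$ which is assumed to be smooth \cite{Th1,BK}.

In this paper we solve the problem for strongly regular classes. Put
\begin{equation}\label{size}
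\sz{\varphi}_\varepsilon(x,t)=\max\{|\varphi(y,t)| : x-\varepsilon\leq y\leq x+\varepsilon\}.
\end{equation}
We prove in Theorem \ref{main} that a divisor of class $\cC_M$ allows division from $\cC_M$ into $\cC_N\supset\cC_M$ \emph{if and only if}
\[
|\nabla_t\varphi|\leq C\,N_n^{1/n}\,\sz{\varphi}_{\varepsilon_n},\qquad \varepsilon_n=M_n^{-1/n},
\]
in a fixed neighborhood of $0$, for all large $n$. The divisor need not be analytic, nor a polynomial, and a preparation theorem is part of the result. In particular, division holds without loss exactly when $\varepsilon|\nabla_t\varphi|\leq C\sz{\varphi}_\varepsilon$ near $0$ for small $\varepsilon>0$. If $\varphi$ is real-analytic, there is a least $\omega\geq1$ such that $\varepsilon^\omega|\nabla_t\varphi|\leq C\sz{\varphi}_\varepsilon$. This number is rational, and $\cC_{M^\omega}$ is the smallest possible target among all Denjoy--Carleman classes (Theorem \ref{mainan}). For a polynomial \eqref{weier} with one parameter, it is the largest of $1$ and the numbers $j/\operatorname{ord}_0a_j$. Thus the assumptions on $\Gamma$ disappear, and the estimate is optimal for every divisor. A new exponent is needed for this, since the estimate $N=M^\sigma$ is false without those assumptions (Example \ref{compare}).

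Several of our tools are borrowed. Dividing Fourier components by integrating along horizontal lines that avoid the roots is Mather's idea \cite{Mat}. The description of Denjoy--Carleman classes by holomorphic approximation comes from the work of Dyn'kin \cite{Dy}; Belotto da Silva and Kiro \cite{BK} have combined it with Cauchy division to study smooth quotients in quasianalytic classes. Running Newton's method along a sequence of analytic approximations is a device of Moser and Zehnder, see \cite{Ze}. Our contribution is the criterion, the estimates showing that it suffices, and the proof that it is necessary. The latter rests on the fact that a cosine is poorly approximated by rational functions of low degree.

Section \ref{classes} fixes the classes and the properties of sequences that we need. Section \ref{metric} studies the inequality above and the exponent $\omega$, and computes $\omega$ in examples. Section \ref{strips} contains the approximation lemmas. The main results are proved and discussed in Section \ref{division}.

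\section{Denjoy--Carleman classes}\label{classes}

\subsection{Notation}
Functions are complex-valued and germs are taken at the origin. The length of a multi-index $L$ is written $l$. The letters $C$ and $c$ stand for positive constants that may change from line to line. Lagrange interpolation provides a constant $K\geq1$, depending only on $d$, such that
\begin{equation}\label{lagrange}
\max_{z\in\C,\ |z-x|\leq2\varepsilon}|p(z)|\leq K\max_{x-\varepsilon\leq y\leq x+\varepsilon}|p(y)|
\end{equation}
for $x\in\R$, $\varepsilon>0$ and every polynomial $p$ of degree at most $d$. This remains true when the coefficients of $p$ lie in a complex vector space and $|\cdot|$ is a seminorm.

\subsection{Sequences and scales}
A \emph{weight sequence} is a non-decreasing, logarithmically convex sequence $M=(M_j)_{j\geq0}$ with $M_0=1$. It satisfies $M_jM_k\leq M_{j+k}$. It is \emph{strongly regular} if, for some $H\geq1$ and all $j,k\geq0$, $n\geq1$,
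\begin{equation}\label{sreg}
M_{j+k}\leq H^{j+k}M_jM_k
\qquad\text{and}\qquad
\sum_{i\geq n}\frac{M_{i-1}}{iM_i}\leq H\frac{M_{n-1}}{M_n}.
\end{equation}
In that case $M^s$ is strongly regular for each $s\geq1$.

Throughout the paper, $M$ is strongly regular, $N$ is a weight sequence, and
\[
\varepsilon_n=M_n^{-1/n},\qquad \delta_n=N_n^{-1/n}\qquad(n\geq1).
\]
These two sequences are non-increasing and bounded by $1$. We write $M\preceq N$ when $M_j\leq C^jN_j$ for all $j$, that is, when $\delta_n/\varepsilon_n$ is bounded.

\begin{lem}\label{seq}
There is a constant $A\geq2$ such that, for $n\geq1$ and $k\geq0$,
\[
\varepsilon_n\leq A\varepsilon_{2n},\qquad
\varepsilon_n^{-k}\leq A^nM_k,\qquad
\varepsilon_n^{-1}\leq A^n,\qquad
\sum_{j\geq n}\frac{\varepsilon_j}{j}\leq A\varepsilon_n.
\]
\end{lem}
\begin{proof}
The first inequality follows from $M_{2n}\leq H^{2n}M_n^2$. The second is clear for $k\geq n$. For $k\leq n$ it follows from $\varepsilon_n^{-n}\leq H^nM_kM_{n-k}\leq H^nM_k\varepsilon_n^{k-n}$. Taking $k=1$ and enlarging $A$ gives the third. Finally,
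$M_n\leq(M_n/M_{n-1})^n\leq M_{2n}/M_n\leq H^{2n}M_n$.
Thus $\varepsilon_n$ is comparable to $M_{n-1}/M_n$, and the last inequality follows from \eqref{sreg}.
\end{proof}

When $N$ is also strongly regular, we choose $A$ so that the lemma holds for $N$ and $(\delta_n)$ as well. We shall work along the integers
\[
n_0=2,\qquad n_{\nu+1}=\lfloor 3n_\nu/2\rfloor,
\]
which satisfy $\frac43n_\nu\leq n_{\nu+1}\leq\frac32n_\nu$.

\begin{lem}\label{widths}
There are $\kappa\in(0,1)$ and a sequence $(w_\nu)_{\nu\geq0}$ such that
$\frac12\varepsilon_{n_\nu}\leq w_\nu\leq\varepsilon_{n_\nu}$ and $w_{\nu+1}\leq\kappa w_\nu$. In particular, $\varepsilon_n\to0$.
\end{lem}
\begin{proof}
The last inequality of Lemma \ref{seq} gives $\varepsilon_{kn}\log k\leq A\varepsilon_n$ for integers $k\geq2$. Hence there is $p\geq1$ with $\varepsilon_{n_{\nu+p}}\leq\frac12\varepsilon_{n_\nu}$ for all $\nu$. With $\kappa=2^{-1/p}$ we get $\varepsilon_{n_\nu}\leq2\kappa^{\nu-i}\varepsilon_{n_i}$ for $i\leq\nu$. Take $w_\nu=\min_{i\leq\nu}\kappa^{\nu-i}\varepsilon_{n_i}$.
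\end{proof}

\subsection{Isotropic and mixed classes}\label{facts}
A smooth germ $u$ is of class $\cC_N$ if, on some neighborhood of $0$, we have $|D^Lu|\leq C^{l+1}l!\,N_l$ for all $L$. We use the following standard facts, for which see \cite{Th2}. The germs of class $\cC_N$ form a ring, in which $u$ is invertible as soon as $u(0)\neq0$. The strongly regular class $\cC_M$ is stable under derivation and under division by a coordinate, and it contains cut-off functions. It also contains a germ $f$ of one variable with $|f^{(j)}(0)|\geq j!\,M_j$ for all $j$.

A smooth germ $f(x,t)$ is of class $\cC_{M,N}$ if, on some neighborhood of $0$,
\begin{equation}\label{mixed}
|D_x^kD_t^Lf|\leq C^{k+l+1}k!\,L!\,M_kN_l\quad\text{for all }k,L.
\end{equation}
These germs form a ring. If $M\preceq N$, then $\cC_M\subset\cC_{M,N}\subset\cC_N$.

\section{Divisors and metric properties}\label{metric}

In this section, $\varphi$ is a divisor of order $d$.

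\subsection{The local size of a divisor}
The quantity \eqref{size} plays the role of H\"ormander's function $\widetilde P(\xi,t)$ in the theory of operators with constant coefficients, and it has similar elementary properties.

\begin{lem}\label{doubling}
For $(x,t)$ near $0$ and small $\varepsilon>0$, we have
\[
\sz{\varphi}_\varepsilon(x,t)\geq c\,\varepsilon^d
\qquad\text{and}\qquad
\sz{\varphi}_{2\varepsilon}(x,t)\leq C\sz{\varphi}_\varepsilon(x,t).
\]
\end{lem}
\begin{proof}
After multiplying $\varphi$ by a constant, we have $\Re D_x^d\varphi\geq1$ near $0$. The $d$-th difference of $\varphi$ in $x$ with step $\varepsilon/d$ then has modulus at least $(\varepsilon/d)^d$, and at most $2^d\sz{\varphi}_\varepsilon$. This gives the first inequality. On $[x-2\varepsilon,x+2\varepsilon]$, the function $\varphi(\cdot,t)$ differs from its Taylor polynomial of degree $d-1$ at $x$ by $O(\varepsilon^d)$. So the second inequality follows from the first and \eqref{lagrange}.
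\end{proof}

If $P(\cdot,t)$ is monic with roots $\mu_1,\ldots,\mu_d$, then for all $x\in\R$ and $\varepsilon>0$,
\begin{equation}\label{roots}
(2d+3)^{-d}\prod_{j=1}^d(|x-\mu_j|+\varepsilon)\leq\sz{P}_\varepsilon(x,t)\leq\prod_{j=1}^d(|x-\mu_j|+\varepsilon).
\end{equation}
For the lower bound, evaluate $P$ at a point of $[x-\varepsilon,x+\varepsilon]$ whose distance to each root is at least $\varepsilon/(d+1)$.

\subsection{A gradient inequality}
Let $M\preceq N$. We say that $\varphi$ satisfies \emph{condition $\LMN$} if there are a neighborhood $U$ of $0$ and a constant $C$ such that
\begin{equation}\label{cond}
\delta_n|\nabla_t\varphi(x,t)|\leq C\sz{\varphi}_{\varepsilon_n}(x,t)
\quad\text{for $(x,t)\in U$ and all large $n$.}
\end{equation}
The condition is unchanged if $\varphi$ is multiplied by a smooth germ that does not vanish at $0$. Although it involves only first derivatives, it controls all of them.

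\begin{lem}\label{equiv}
Consider a set of pairs $(\varepsilon,\delta)$ of positive numbers on which $\delta/\varepsilon$ is bounded. The following properties are equivalent. Each is understood to hold, with uniform constants, for $(x,t)$ near $0$ and for the pairs with $\varepsilon$ small enough.
\begin{enumerate}[\rm(a)]
\item $\delta|\nabla_t\varphi(x,t)|\leq C\sz{\varphi}_\varepsilon(x,t)$.
\item $|\varphi(x,t')|\leq C\sz{\varphi}_\varepsilon(x,t)$ whenever $|t'-t|\leq c\delta$.
\item $\delta^l|D_t^L\varphi(x,t)|\leq C\sz{\varphi}_\varepsilon(x,t)$ whenever $l\leq d$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (a), and let $G$ be the maximum of $\sz{\varphi}_\varepsilon(x,t')$ for $|t'-t|\leq c\delta$, where $c\leq1$. For such $t'$ and for $|y-x|\leq\varepsilon$, Lemma \ref{doubling} gives
$\delta|\nabla_t\varphi(y,t')|\leq C\sz{\varphi}_{2\varepsilon}(x,t')\leq C'G$.
Hence $G\leq\sz{\varphi}_\varepsilon(x,t)+cC'G$, and (b) holds if $cC'\leq1/2$.

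Assume (b). On the ball $|Y|\leq c$, the function $Y\mapsto\varphi(x,t+\delta Y)$ differs from its Taylor polynomial of degree $d$ at $0$ by $O(\delta^{d+1})$. By Lemma \ref{doubling}, that polynomial is therefore bounded by $C\sz{\varphi}_\varepsilon(x,t)$ on the ball. So are its coefficients, which is (c). Finally, (c) contains (a).
\end{proof}

For $n\geq1$ we introduce the modified weights
\begin{equation}\label{modw}
N^{(n)}_l=\max(\delta_n^{-l},N_l)=\delta_{\max(l,n)}^{-l}.
\end{equation}

\begin{prop}\label{allder}
Let $N$ be strongly regular with $M\preceq N$, and let $\varphi$ be of class $\cC_N$ and satisfy $\LMN$. There are a neighborhood $U$ of $0$ and an integer $n_*$ such that, for each $\theta\in(0,1]$ and some constant $C_\theta$,
\[
|D_t^L\varphi|\leq C_\theta^{\,l}\,L!\,N^{(n)}_l\sz{\varphi}_{\theta\varepsilon_n}
\quad\text{on $U$, for all $L$ and all $n\geq n_*$.}
\]
\end{prop}
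\begin{proof}
The case $L=0$ is trivial. By repeated use of the second inequality of Lemma \ref{doubling}, it is enough to treat $\theta=1$. For $l\leq d$ we apply Lemma \ref{equiv}. For $l>d$ we have $N_l\leq C^l\delta_n^dN_l^{(n)}$. Indeed, $N_l\leq H^lN_dN_{l-d}\leq H^lN_d\delta_n^{d-l}$ if $l\leq n$, while $1\leq A^{dl}\delta_n^d$ if $l>n$. It remains to note that $|D_t^L\varphi|\leq C^lL!\,N_l$ and $\delta_n^d\leq C\varepsilon_n^d\leq C'\sz{\varphi}_{\varepsilon_n}$.
\end{proof}

\subsection{The exponent of a divisor}
Let $\cS(\varphi)$ be the set of real numbers $s\geq1$ such that, for some $C$,
\begin{equation}\label{defS}
\varepsilon^s|\nabla_t\varphi(x,t)|\leq C\sz{\varphi}_\varepsilon(x,t)
\quad\text{for $(x,t)$ near $0$ and small $\varepsilon>0$,}
\end{equation}
and put $\omega=\omega(\varphi)=\inf\cS(\varphi)$. Lemma \ref{doubling} shows that $d\in\cS(\varphi)$, so $1\leq\omega\leq d$. Since $\varepsilon_n\to0$ and $\varepsilon_n\leq A\varepsilon_{n+1}$, it suffices to test \eqref{defS} on the numbers $\varepsilon_n$. Therefore
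\begin{equation}\label{powers}
\varphi\text{ satisfies }\mathrm{L}(M,M^s)\iff s\in\cS(\varphi).
\end{equation}

\begin{prop}\label{rational}
If $\varphi$ is real-analytic, then $\omega$ is rational and belongs to $\cS(\varphi)$. Moreover, for a weight sequence $N$ with $M\preceq N$, condition $\LMN$ holds if and only if $M^\omega\preceq N$.
\end{prop}
\begin{proof}
For $\eta_0$ small and $0<\eta,\varepsilon\leq\eta_0$, put
\[
\Phi(\eta,\varepsilon)=\frac1\varepsilon+\max_{|(x,t)|\leq\eta}\frac{|\nabla_t\varphi(x,t)|}{\sz{\varphi}_\varepsilon(x,t)}.
\]
This function is definable in the structure $\R_{\mathrm{an}}$ of globally subanalytic sets, which is o-minimal and polynomially bounded, with field of exponents $\mathbb{Q}$ \cite{DM}. For a positive definable function, the theorem on piecewise uniform asymptotics \cite[Proposition 5.2]{Mi} states that
$\Phi(\eta,\varepsilon)\sim c(\eta)\varepsilon^{-s(\eta)}$ as $\varepsilon\to0$, for each $\eta$, where $c(\eta)>0$ and $s(\eta)$ ranges over a \emph{finite} subset of $\mathbb{Q}$. Here $s(\eta)$ is non-decreasing in $\eta$, so it is constant for small $\eta$. By definition of $\cS(\varphi)$, this constant is its least element. Finally, $\LMN$ means that $\delta_n\Phi(\eta,\varepsilon_n)$ is bounded as $n\to\infty$ for small $\eta$, that is, $\delta_n=O(\varepsilon_n^\omega)$.
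\end{proof}

\subsection{Explicit examples}\label{examples}

We begin with a sufficient condition in terms of the roots.

\begin{exam}\label{holder}
Let $P$ be a smooth Weierstrass polynomial and let $s\geq1$. Suppose that for any small $t,t'$ the roots can be labelled so that $|\mu_j(t)-\mu_j(t')|\leq C|t-t'|^{1/s}$. By \eqref{roots}, property (b) of Lemma \ref{equiv} holds with $\delta=\varepsilon^s$. Thus $s\in\cS(P)$. By a theorem of Bronshtein \cite{Bro1,PR}, the increasingly ordered roots of a smooth hyperbolic polynomial are locally Lipschitz. Hence $1\in\cS(P)$ for every such polynomial.
\end{exam}

With one parameter, the exponent is read off the Newton polygon.

\begin{exam}\label{onepar}
Let $m=1$ and let $P$ be as in \eqref{weier}, with real-analytic coefficients. Then
\[
\omega(P)=\max\Big(1,\ \max_{1\leq j\leq d}\frac{j}{\operatorname{ord}_0a_j}\Big).
\]
Indeed, let $s$ be the right-hand side. The roots are bounded by $2\max_j|a_j(t)|^{1/j}$, which is $O(|t|^{1/s})$. On each side of $0$ they are convergent Puiseux series in $|t|$, so their derivatives are $O(|t|^{1/s-1})$. They are thus H\"older of order $1/s$, and $\omega\leq s$. Conversely, property (b) of Lemma \ref{equiv} at $t=0$ gives $|P(x,c\varepsilon^\omega)|\leq C\varepsilon^d$ for $|x|\leq\varepsilon$. Hence $|a_j(c\varepsilon^\omega)|\leq C\varepsilon^j$, and $\omega\operatorname{ord}_0a_j\geq j$.
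\end{exam}

With several parameters, neither orders of vanishing nor the H\"older exponent of the roots give the answer.

\begin{exam}\label{quadr}
Let $P=x^2-a(t)$ and $1\leq s<2$. By \eqref{roots}, we have
$\sz{P}_\varepsilon\geq c\,\varepsilon(|a|^{1/2}+\varepsilon)\geq c\,\varepsilon^s|a|^{1-s/2}$,
while $\sz{P}_\varepsilon(0,t)\leq|a(t)|+\varepsilon^2$. Letting $\varepsilon$ tend to $|a(t)|^{1/2}$, we see that $s\in\cS(P)$ if and only if $|\nabla a|\leq C|a|^{1-s/2}$ near $0$.

Take $a=t_2^2(t_1+it_2^k)$ with $k\geq3$. Then $|\nabla a|\leq C(t_2^2+|t_1t_2|)\leq C'|a|^{2/(k+2)}$, and the exponent cannot be improved on the line $t_1=0$. Thus $\omega(P)=2k/(k+2)>1$, although $a$ vanishes to order at least $2$ at every real zero of $P$.
\end{exam}

\begin{exam}\label{nonlip}
Let $P=(x^2+t_2^2)^2-t_1t_2^4$ and $\rho=|x|+|t_2|$. Near $0$ we have $P\geq c\rho^4$ and $|\nabla_tP|\leq C\rho^3$. As $\varepsilon\rho^3\leq\varepsilon^4+\rho^4\leq C\sz{P}_\varepsilon$, we get $\omega(P)=1$. Yet the roots $\pm it_2(1\pm\sqrt{t_1})^{1/2}$ are not H\"older of any order greater than $1/2$.
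\end{exam}

\section{On holomorphic approximation in strips}\label{strips}

In this section, $N$ is strongly regular.

\subsection{Norms and partitions of unity}
The following norms depend on a number $\lambda\geq1$ and on an open ball $T\subset\R^m$ centered at $0$, both omitted from the notation. For a function $u$ that is smooth near $t\in\R^m$, put
\[
|u|_t=\sum_L\frac{|D^Lu(t)|}{\lambda^lL!\,N_l},\qquad
|u|_{n,t}=\sum_L\frac{|D^Lu(t)|}{\lambda^lL!\,N^{(n)}_l},
\]
and let $|u|^*_{n,t}$ be the second sum without the term $L=0$. By \eqref{modw}, we have $N^{(n)}_jN^{(n)}_k\leq N^{(n)}_{j+k}$. The Leibniz formula thus shows that $|\cdot|_t$ and $|\cdot|_{n,t}$ are submultiplicative. Lemma \ref{seq} gives $N_l\leq N_l^{(n)}\leq A^nN_l$, so that $|u|_{n,t}\leq|u|_t\leq A^n|u|_{n,t}$. Expanding the Taylor series of $1/u$ at $t$ as a geometric series in $u-u(t)$, we obtain, for $u(t)\neq0$,
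\begin{equation}\label{inverse}
|u|^*_{n,t}\leq\tfrac12|u(t)|\quad\Longrightarrow\quad|1/u|_t\leq 2A^n/|u(t)|.
\end{equation}

For $w>0$, let $\cH(w)$ be the algebra of smooth functions $u(z,t)$ on $\{|\Im z|<w\}\times T$, holomorphic in $z$, for which
\[
\|u\|_w=\sup\{|u(z,\cdot)|_t : |\Im z|<w,\ t\in T\}
\]
is finite. We write $\|u\|_0$ for the same supremum over $\R\times T$. This makes sense for any smooth function on $\R\times T$, in particular for a function of $t$ alone.

The next lemma is a form of Bruna's construction of cut-off functions \cite{Bru}.

\begin{lem}\label{partition}
There are constants $K_1,B\geq1$, depending only on $m$ and $N$, with the following property. For all $n\geq1$ and $\lambda\geq1$, there is a locally finite smooth partition of unity $(\chi_\alpha)$ on $\R^m$ such that $\sum_\alpha|\chi_\alpha|_t\leq B^n$ for every $t$, and each $\chi_\alpha$ is supported in an open cube $Q_\alpha$ of diameter at most $K_1\delta_n/\lambda$.
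\end{lem}
\begin{proof}
For $j\geq1$, put $b_j=\delta_k/k$ with $k=\max(j,n)$. This sequence is non-increasing, with sum at most $(1+A)\delta_n$. By \cite[Theorem 1.3.5]{Ho}, the infinite convolution of the functions $b_j^{-1}\mathbf{1}_{[0,b_j]}$ is a smooth function $\psi\geq0$ of integral $1$, supported in $[0,\sum b_j]$, with $\int|\psi^{(l)}|\leq2^l/(b_1\cdots b_l)$. Hence
\[
\int|\psi^{(l)}|\leq2^l\max(l,n)^lN_l^{(n)}\leq(eA)^n(2e)^l\,l!\,N_l.
\]
Put $\tau=\lambda/(4e)$ and $a=(1+A)\delta_n/\tau$. For $k\in\mathbb{Z}$, let $\chi_k$ be the convolution of $\tau\psi(\tau\,\cdot)$ with $\mathbf{1}_{[ka,(k+1)a]}$. These functions add up to $1$. Each $\chi_k$ is supported in $[ka,(k+2)a]$ and satisfies $|\chi_k^{(l)}|\leq(eA)^n(\lambda/2)^l\,l!\,N_l$. At any point, all but at most two of them are flat. Their tensor products therefore answer the question, with $B=(4eA)^m$.
\end{proof}

\subsection{An approximation property}
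Multiplying by a $\cC_M$ cut-off function of $x$, we can represent any germ of class $\cC_{M,N}$ by a function $f$ on some $\R\times T_0$ that vanishes for $|x|\geq1$ and satisfies \eqref{mixed} everywhere. Here $T_0$ is a ball centered at $0$. We call $f$ a \emph{global representative}. Let $\widehat f(\xi,t)$ be its Fourier transform in $x$. Given $\theta\in(0,1]$, we set
\begin{equation}\label{trunc}
f_\nu(z,t)=\frac1{2\pi}\int_{|\xi|\leq R_\nu}e^{iz\xi}\widehat f(\xi,t)\,d\xi,
\qquad R_\nu=\frac{n_\nu}{\theta\varepsilon_{n_\nu}}.
\end{equation}
These functions do not depend on $\lambda$ or $T$. Below, $(w_\nu)$ is the sequence of Lemma \ref{widths}.

\begin{lem}\label{approx}
Let $f$ be a global representative and let $E>1$. There are $\theta_0\in(0,1]$ and $\lambda_0$ such that, for $\theta\leq\theta_0$, $\lambda\geq\lambda_0$, $T\subset T_0$ and all $\nu$, we have $f_\nu\in\cH(\theta w_\nu)$ and
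\[
\|f-f_\nu\|_0\leq E^{-7n_\nu},\qquad
\|f_{\nu+1}-f_\nu\|_{\theta w_{\nu+1}}\leq E^{-7n_\nu}.
\]
If $f(\cdot,0)=0$ then, for fixed $\theta$ and $\nu$, the norm $\|f_\nu\|_{\theta w_\nu}$ tends to $0$ when $\lambda\to\infty$ and the radius of $T$ tends to $0$.
\end{lem}
\begin{proof}
For $\lambda\geq\lambda_0$ with $\lambda_0$ large, integration by parts gives $|\widehat f(\xi,\cdot)|_t\leq C^{k+1}k!\,M_k|\xi|^{-k}$ for all $k\geq0$, with $C$ independent of $\lambda$. The case $k=0$ shows that $f_\nu\in\cH(\theta w_\nu)$. Now take $k=n=n_\nu\geq2$. Since $n!\,M_n\leq(\theta R_\nu)^n$ and $\theta R_\nu\leq nA^n$,
\[
\int_{|\xi|\geq R_\nu}|\widehat f(\xi,\cdot)|_t\,d\xi\leq2C^{n+1}\theta^nR_\nu\leq2C^{n+1}nA^n\theta^{n/2}.
\]
Moreover, $|e^{iz\xi}|\leq e^{n_{\nu+1}}\leq e^{2n}$ for $|\Im z|<\theta w_{\nu+1}$ and $|\xi|\leq R_{\nu+1}$. Both norms are thus at most $(C'\theta^{1/2})^n$, and it suffices to take $C'\theta_0^{1/2}\leq E^{-7}$.

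For the last assertion, note that $f_\nu(z,0)=0$, and that $|D_t^Lf_\nu|\leq C^{l+1}L!\,N_l$ on the strip, with $C$ depending on $\theta$ and $\nu$. Hence $|f_\nu(z,\cdot)|_t=O(|t|+1/\lambda)$, uniformly in $z$.
\end{proof}

\begin{lem}\label{sum}
Let $u_\nu\in\cH(\theta w_{\nu+1})$ for $\nu\geq\nu_0$, with $\sum A^{n_\nu}\|u_\nu\|_{\theta w_{\nu+1}}<\infty$. Then $\sum u_\nu$ converges uniformly on $\R\times T$ together with all its derivatives, and its sum is of class $\cC_{M,N}$.
\end{lem}
\begin{proof}
We have $w_{\nu+1}\geq\varepsilon_{n_\nu}/(2A)$. The Cauchy inequalities and Lemma \ref{seq} then give, on $\R\times T$,
\[
|D_x^kD_t^Lu_\nu|\leq(2A/\theta)^kk!\,M_k\;\lambda^lL!\,N_l\;A^{n_\nu}\|u_\nu\|_{\theta w_{\nu+1}}.\qedhere
\]
\end{proof}

\section{Division with sharp estimates}\label{division}

\subsection{A division formula in a strip}
We first divide by a polynomial at a single scale. Here $N$ is strongly regular and $\kappa$ is given by Lemma \ref{widths}. It is essential that the constants do not depend on $\lambda$ or $T$.

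\begin{prop}\label{strip}
There are $\gamma\in(0,1)$ and $B_0\geq1$, depending only on $d$, $m$, $M$ and $N$, such that the following holds. Let $n\geq1$ and $0<w\leq1$. Let $P$ be a monic polynomial of degree $d$ with coefficients $a_j\in\cC^\infty(T)$, $\|a_j\|_0\leq1$, such that
\begin{equation}\label{hyp}
|P(x,\cdot)|^*_{n,t}\leq\gamma\sz{P}_w(x,t)\quad\text{for }(x,t)\in\R\times T.
\end{equation}
Then every $f\in\cH(w)$ can be written $f=Pq+\sum_{j<d}r_j(t)z^j$ for $|\Im z|<\kappa w$, with $q\in\cH(\kappa w)$, $r_j\in\cC^\infty(T)$ and
\[
\|q\|_{\kappa w},\ \|r_j\|_0\leq B_0^n\,w^{-d-1}\|f\|_w.
\]
\end{prop}
\begin{proof}
Take the partition of Lemma \ref{partition}. Fix $\alpha$ such that the convex set $Q=Q_\alpha\cap T$ is non-empty, and fix $t_0\in Q$. The roots $\mu_j$ of $P(\cdot,t_0)$ satisfy $|\mu_j|\leq2$. Put $b=(1-\kappa)/(2d+2)$, and split $(\kappa w,w)$ into $d+1$ open intervals of length $2bw$. One of them contains none of the numbers $|\Im\mu_j|$. Let $y$ be its midpoint, and put
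\[
\Lambda=\{z:|\Im z|=y\}\cup\{z:|\Im z|\leq y,\ |\Re z|\geq3\}.
\]
For $z\in\Lambda$ we have
\begin{equation}\label{far}
|z-\mu_j|\geq bw\max\big(1,\tfrac14(1+|z|)\big).
\end{equation}
We claim that $P$ does not vanish on $\Lambda\times Q$ and that
\begin{equation}\label{invP}
|1/P(z,\cdot)|_t\leq CA^nw^{-d}(1+|z|)^{-d}\quad\text{for }(z,t)\in\Lambda\times Q.
\end{equation}

Fix $z\in\Lambda$, and put $x=\Re z$ and $G=\sup_{t\in Q}\sz{P}_w(x,t)<\infty$. By \eqref{roots} and \eqref{far}, we have $\sz{P}_w(x,t_0)\leq C_1|P(z,t_0)|$ with $C_1=(1+2/b)^d$. For $t\in Q$ and real $x'$ with $|x'-x|\leq w$, \eqref{hyp} and \eqref{lagrange} give
$|P(x',\cdot)|^*_{n,t}\leq\gamma\sz{P}_{2w}(x,t)\leq\gamma KG$.
Applying \eqref{lagrange} to the seminorm $|\cdot|^*_{n,t}$, we get
\begin{equation}\label{star}
|P(\zeta,\cdot)|^*_{n,t}\leq\gamma K^2G\quad\text{for }\zeta\in\C,\ |\zeta-x|\leq w,\ t\in Q.
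\end{equation}
Since $N_1^{(n)}=\delta_n^{-1}$, this implies $|\nabla_tP(\zeta,t)|\leq\gamma K^2G\lambda/\delta_n$. For the same $\zeta$ and $t$, it follows that
\begin{equation}\label{var}
|P(\zeta,t)-P(\zeta,t_0)|\leq\gamma K^2K_1G.
\end{equation}
Choose $\gamma=(8C_1K^2K_1)^{-1}$. Taking $\zeta$ real in \eqref{var} gives $G\leq\sz{P}_w(x,t_0)+G/2$, so $G\leq2C_1|P(z,t_0)|$. The right-hand sides of \eqref{star} and \eqref{var} are then at most $\frac14|P(z,t_0)|$. With $\zeta=z$, we obtain $|P(z,t)|\geq\frac12|P(z,t_0)|$ and $|P(z,\cdot)|^*_{n,t}\leq\frac12|P(z,t)|$. The claim follows from \eqref{inverse} and \eqref{far}.

Write $P(\zeta,t)-P(z,t)=(\zeta-z)\sum_{j<d}S_j(\zeta,t)z^j$. Let $\Delta_R$ be the rectangle $|\Re\zeta|\leq R$, $|\Im\zeta|\leq y$. For $t\in Q$ and $|\Im z|<\kappa w$, the Cauchy formula yields $f=Pq_\alpha+\sum_jr_{\alpha,j}z^j$, where
\[
q_\alpha(z,t)=\frac1{2\pi i}\int_{\partial\Delta_R}\frac{f(\zeta,t)\,d\zeta}{P(\zeta,t)(\zeta-z)},\qquad
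r_{\alpha,j}(t)=\frac1{2\pi i}\int_{\partial\Delta_R}\frac{(fS_j)(\zeta,t)}{P(\zeta,t)}\,d\zeta.
\]
By the claim, these integrals do not depend on $R\geq3$, provided that $R>|\Re z|$ in the first one. To estimate $r_{\alpha,j}$ we take $R=3$. To estimate $q_\alpha$ we let $R\to\infty$, which leaves the two lines $|\Im\zeta|=y$. On them we have $|\zeta-z|\geq\frac12bw(1+|\Re(\zeta-z)|)$. Also, $\int_\R(1+|\xi|)^{-1}(1+|\xi-\Re z|)^{-1}d\xi\leq2$ by the Cauchy--Schwarz inequality. Thus \eqref{invP} gives
\[
|q_\alpha(z,\cdot)|_t,\ |r_{\alpha,j}|_t\leq CA^nw^{-d-1}\|f\|_w.
\]
It remains to put $q=\sum_\alpha\chi_\alpha q_\alpha$ and $r_j=\sum_\alpha\chi_\alpha r_{\alpha,j}$.
\end{proof}

\subsection{Sufficiency of the gradient inequality}

\begin{prop}\label{suff}
Let $N$ be strongly regular with $M\preceq N$. Let $f$ and the divisor $\varphi$ be of class $\cC_{M,N}$, and assume $\LMN$. Then there are germs $v,q$ of class $\cC_{M,N}$ with $v(0)\neq0$, germs $r_j$ of class $\cC_N$, and a Weierstrass polynomial $P$ of degree $d$ with coefficients of class $\cC_N$, such that
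\[
v\varphi=P\qquad\text{and}\qquad f=Pq+\sum_{j<d}r_jx^j.
\]
\end{prop}
\begin{proof}
\emph{Step 1: normalization.} The germ $\varphi(x,0)/x^d$ is invertible in $\cC_M$. Dividing by it, we may assume that $\varphi=x^d+h$ with $h(\cdot,0)=0$. We take global representatives of $f$ and $h$, with $h(\cdot,0)=0$ on $\R$. This defines $\varphi$ on some $\R\times T_0$.

After shrinking $T_0$, there is $c_0\in(0,1]$ such that, for each $\theta\in(0,1]$ and all large $\nu$,
\begin{equation}\label{global}
\sz{\varphi}_{\theta w_\nu}\geq c_0(\theta w_\nu)^d,\qquad
|D_t^L\varphi|\leq C_\theta^{\,l}L!\,N_l^{(n_\nu)}\sz{\varphi}_{\theta w_\nu}
\quad\text{on }\R\times T_0.
\end{equation}
Indeed, Lemma \ref{doubling} and Proposition \ref{allder} give this for $|x|\leq\eta$, with $\eta>0$ independent of $\theta$. For $|x|\geq\eta$ it is obvious, since $|\varphi|\geq\eta^d/2$ there if $T_0$ is small.

\emph{Step 2: choice of the parameters.} Put $E=2B_0A^{d+1}\geq8$. Next, fix $\theta$ so small that Lemma \ref{approx} applies to $f$ and to $h$. We write $\cH_\nu$ and $\|\cdot\|_{(\nu)}$ for $\cH(\theta w_\nu)$ and its norm. Since $w_\nu^{-1}\leq2A^{n_\nu}$, we can then fix $\nu_0$ such that, for $\nu\geq\nu_0$, we have \eqref{global} and
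\begin{equation}\label{choice1}
B_0^{n_\nu}(\theta w_\nu)^{-d-1}\leq E^{n_\nu},\qquad
\beta:=\sum_{i\geq\nu_0}E^{-n_i}\leq\frac{\gamma c_0}{32}.
\end{equation}
Finally, we take $\lambda$ so large and $T$ so small that the estimates of Lemma \ref{approx} hold for $f$ and $h$, and that
\begin{equation}\label{choice2}
\|h_{\nu_0}\|_{(\nu_0)}\leq E^{-4n_{\nu_0}},\qquad
|\varphi(x,\cdot)|^*_{n_\nu,t}\leq\frac\gamma8\sz{\varphi}_{\theta w_\nu}(x,t)
\end{equation}
for $\nu\geq\nu_0$ and $(x,t)\in\R\times T$. The first inequality comes from Lemma \ref{approx}. The second follows from \eqref{global} once $\sum_{L\neq0}(C_\theta/\lambda)^l\leq\gamma/8$.

\emph{Step 3: polynomials close to $\varphi$.} Let $\nu\geq\nu_0$. Let $P$ be monic of degree $d$, with coefficients of norm at most $1$, and assume that on $\R\times T$,
\begin{equation}\label{close}
P=v\varphi+\rho,\qquad\|v-1\|_0\leq2\beta,\qquad\|\rho\|_0\leq3E^{-4n_\nu}.
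\end{equation}
We claim that each $g\in\cH_\nu$ can be written $Pq+\sum_{j<d}r_jz^j$ with $q\in\cH_{\nu+1}$ and
\begin{equation}\label{onestep}
\|q\|_{(\nu+1)},\ \|r_j\|_0\leq E^{n_\nu}\|g\|_{(\nu)}.
\end{equation}
Put $n=n_\nu$, $w=\theta w_\nu$ and $G=\sz{\varphi}_w(x,t)$. By \eqref{global} and \eqref{choice1}, we have $G\geq c_0E^{-n}$, so $\|\rho\|_0\leq3\beta G/c_0\leq\gamma G/8$. As $2\beta\leq\gamma/16$, we get $\sz{P}_w(x,t)\geq G/2$. By \eqref{choice2}, we have $|\varphi(x,\cdot)|_{n,t}\leq2G$ and
\[
|P(x,\cdot)|^*_{n,t}\leq|\varphi(x,\cdot)|^*_{n,t}+2\beta|\varphi(x,\cdot)|_{n,t}+\|\rho\|_0\leq\tfrac38\gamma G.
\]
So \eqref{hyp} holds, and the claim follows from Proposition \ref{strip}, since $w_{\nu+1}\leq\kappa w_\nu$.

\emph{Step 4: preparation.} We construct by induction, for $\nu\geq\nu_0$, a function $q_\nu\in\cH_{\nu+1}$ and a polynomial $p_\nu$ in $z$ of degree less than $d$, such that $\|q_\nu\|_{(\nu+1)}$ and the norms of the coefficients of $p_\nu$ are at most $E^{-3n_\nu}$. Given these objects for the indices less than $\nu$, put
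\[
v_\nu=\prod_{\nu_0\leq i<\nu}(1-q_i),\qquad
P_\nu=z^d+\sum_{\nu_0\leq i<\nu}p_i,\qquad
e_\nu=v_\nu(z^d+h_\nu)-P_\nu.
\]
We include in the induction the bound
\begin{equation}\label{error}
\|e_\nu\|_{(\nu)}\leq E^{-4n_\nu}.
\end{equation}
It holds for $\nu=\nu_0$ by \eqref{choice2}, because $e_{\nu_0}=h_{\nu_0}$.

We have $\|v_\nu-1\|_{(\nu)}\leq\exp(\beta)-1\leq2\beta$, and the lower coefficients of $P_\nu$ have norm at most $\beta$. On $\R\times T$ we have $P_\nu=v_\nu\varphi+v_\nu(h_\nu-h)-e_\nu$, so $P_\nu$ satisfies \eqref{close}. Step 3 gives $e_\nu=P_\nu q_\nu+p_\nu$, with the required bounds on $q_\nu$ and $p_\nu$. Then
\begin{align*}
e_{\nu+1}&=(1-q_\nu)(P_\nu+e_\nu)-P_\nu-p_\nu+v_{\nu+1}(h_{\nu+1}-h_\nu)\\
&=-q_\nu e_\nu+v_{\nu+1}(h_{\nu+1}-h_\nu).
\end{align*}
Hence $\|e_{\nu+1}\|_{(\nu+1)}\leq3E^{-7n_\nu}\leq E^{-6n_\nu}\leq E^{-4n_{\nu+1}}$, which completes the induction.

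Since $\|v_{\nu+1}-v_\nu\|_{(\nu+1)}\leq2E^{-3n_\nu}$, Lemma \ref{sum} shows that $v_\nu$ converges on $\R\times T$ to a function $v$ of class $\cC_{M,N}$, with $\|v-1\|_0\leq2\beta<1$. Likewise, $P_\nu$ converges to a monic polynomial $P$ whose coefficients are of class $\cC_N$ and of norm at most $1$. By \eqref{error}, we have $v\varphi=P$. In particular $P(x,0)=v(x,0)x^d$, so $P$ is a Weierstrass polynomial.

\emph{Step 5: division.} The polynomial $P$ satisfies \eqref{close} with $\rho=0$ for every $\nu\geq\nu_0$. Put $g_{\nu_0}=f_{\nu_0}$, and $g_\nu=f_\nu-f_{\nu-1}$ for $\nu>\nu_0$. Then $f=\sum g_\nu$ on $\R\times T$, and $\|g_\nu\|_{(\nu)}\leq E^{-7n_{\nu-1}}\leq E^{-4n_\nu}$ for $\nu>\nu_0$. We divide each $g_\nu$ by $P$ as in Step 3. By \eqref{onestep} and Lemma \ref{sum}, the quotients add up to a function of class $\cC_{M,N}$, and the coefficients of the remainders add up to functions of class $\cC_N$.
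\end{proof}

\subsection{Necessity of the gradient inequality}
Quotients and remainders are not unique, so we need an obstruction that applies to all of them. It is supplied by the next lemma. In this subsection, $\|\cdot\|$ is the supremum norm on $[-1,1]$.

\begin{lem}\label{cosine}
If $U$ and $V$ are polynomials of degree less than $k$, then
\[
\|U\|\leq e^{2k}\,\|U(X)\cos(k\pi X)-V(X)\|.
\]
\end{lem}
\begin{proof}
Let $a$ be the norm on the right. At the points $j/k$ with $|j|\leq k$, we have $|U-V|\leq a$ for even $j$ and $|U+V|\leq a$ for odd $j$. Each family contains $k$ points in arithmetic progression with step $2/k$. Lagrange interpolation at these points gives
\[
\|U\pm V\|\leq a\sum_{i=0}^{k-1}\frac{k^{k-1}}{i!\,(k-1-i)!}=a\,\frac{(2k)^{k-1}}{(k-1)!}\leq ae^{2k}.\qedhere
\]
\end{proof}

\begin{prop}\label{nec}
Let $N$ be any weight sequence with $M\preceq N$, and let $\varphi$ be a divisor of class $\cC_N$. Assume that every germ $f$ of class $\cC_M$ depending only on $x$ can be written as in \eqref{div}, with $q$ and the $r_j$ of class $\cC_N$. Then $\varphi$ satisfies $\LMN$.
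\end{prop}
\begin{proof}
\emph{Step 1: reductions.} Divide $x^d$ by $\varphi$ and set $t=0$. We find $r_j(0)=0$ and $q(0)\neq0$. Thus $q\varphi=x^d-\sum r_jx^j$ is a Weierstrass polynomial $P$ with coefficients of class $\cC_N$. As $q$ is invertible in $\cC_N$, we may assume $\varphi=P$.

Let $\mathcal{B}$ be the Banach space of smooth functions $f$ on $\R$ with finite norm $\|f\|_{\mathcal B}=\sup_{j,x}|f^{(j)}(x)|/(j!\,M_j)$. For large integers $p$, let $\mathcal{B}_p$ be the set of $f\in\mathcal{B}$ that can be written as in \eqref{div} on the cube $(-1/p,1/p)^{m+1}$, with all derivatives of each order $l$ of $q$ and of the $r_j$ bounded by $p^{l+1}l!\,N_l$. These sets are convex and symmetric, they cover $\mathcal{B}$, and they are closed by Ascoli's theorem. By Baire's theorem, one of them is a neighborhood of $0$. Hence every $f\in\mathcal{B}$ can be divided on a fixed cube, with
\begin{equation}\label{unif}
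|D_t^Lq|\leq C^{l+1}l!\,N_l\|f\|_{\mathcal B}.
\end{equation}

\emph{Step 2: division of a cosine.} Let $(x_0,t_0)$ be near $0$, let $u\in\R^m$ be a unit vector, and let $n>d$ be large. All constants below are independent of $x_0$, $t_0$, $u$ and $n$. Put $\varepsilon=\varepsilon_n$, $\delta=\delta_n$ and $G=\sz{P}_\varepsilon(x_0,t_0)$, so that $c\varepsilon^d\leq G\leq C$. Let
\[
k=d(n+1),\qquad f(x)=\cos\big(k\pi(x-x_0)/\varepsilon\big).
\]
By Lemma \ref{seq}, $\|f\|_{\mathcal B}\leq e^{k\pi}A^n\leq C^n$. Divide $f$ as in Step 1 and substitute $x=x_0+\varepsilon X$, $t=t_0+\delta Yu$, where $X\in[-1,1]$. Denote by
\[
\sum_lp_l(X)Y^l,\qquad\sum_lq_l(X)Y^l,\qquad\sum_lg_l(X)Y^l
\]
the formal Taylor series at $Y=0$ of $P/G$, of $Gq$ and of $\sum r_jx^j$. The $p_l$ are polynomials of degree at most $d$, the $g_l$ are polynomials of degree less than $d$, and $\|p_0\|=1$. Since $p_1(0)=\delta\,u\cdot\nabla_tP(x_0,t_0)/G$, it suffices to prove that $\|p_1\|\leq C$.

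We have $\|p_l\|\leq C^{l+1}N_l\delta^l\varepsilon^{-d}$. For $l\leq n$ we also have $N_l\delta^l\leq1$. With \eqref{unif} and $\varepsilon^{-1}\leq A^n$, this gives
\begin{equation}\label{crude}
\|p_l\|,\ \|q_l\|\leq C^n\quad\text{for }l\leq n.
\end{equation}
For a large constant $C_1$, the logarithmically convex sequence $l\mapsto C_1^{-l}N_l\delta^l$ is at most $\varepsilon^d$ at $l=d$, because $\delta\leq C\varepsilon$, and at $l=n$, because $\varepsilon^{-1}\leq A^n$. It is then at most $\varepsilon^d$ in between. Therefore
\begin{equation}\label{tail}
\|p_l\|\leq C^l\quad\text{for }d\leq l\leq n.
\end{equation}

Define polynomials $U_l$, of degree at most $dl$, by $U_0=1$ and $U_l=-\sum_{j=1}^lp_jp_0^{j-1}U_{l-j}$. Where $p_0(X)\neq0$, the formal inverse of $\sum p_lY^l$ is $\sum U_lp_0^{-l-1}Y^l$. Multiplying the division formula by this inverse, and comparing the coefficients of $Y^l$, we obtain
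\[
p_0^{l+1}q_l=U_l\cos(k\pi X)-\sum_{j=0}^lg_jp_0^jU_{l-j}.
\]
By continuity this holds on all of $[-1,1]$. For $l\leq n$, both $U_l$ and the last sum have degree less than $k$. Lemma \ref{cosine} and \eqref{crude} yield
\begin{equation}\label{boundU}
\|U_l\|\leq C^n\quad\text{for }l\leq n.
\end{equation}

\emph{Step 3: a zero-free disc.} We may assume $p_1\neq0$. By compactness, $\|p_0p_1\|\geq c\|p_0\|\|p_1\|$ with $c$ depending only on $d$. So there is $X_0\in[-1,1]$ with $|p_0(X_0)|\geq c$ and $|p_1(X_0)|\geq c\|p_1\|$. For $Y\in\C$, put
\[
F(Y)=\sum_{l\leq n}p_l(X_0)Y^l,\qquad
\widetilde F(Y)=\sum_{l\leq n}U_l(X_0)p_0(X_0)^{-l-1}Y^l.
\]
The polynomial $F\widetilde F-1$ is divisible by $Y^{n+1}$. By \eqref{crude} and \eqref{boundU}, its modulus is at most $C^n|Y|^{n+1}$ for $|Y|\leq1$. Hence $F$ has no zero in a disc $|Y|\leq\rho$ whose radius is a constant. By \eqref{tail}, we can reduce this constant so that $F$ differs by at most $1$, on the disc, from its part of degree at most $d$.

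Let $W$ be the maximum of $|F|$ on the disc. The function $\log(W/|F|)$ is harmonic and non-negative, and $|F(0)|\leq1$. Harnack's inequality thus gives $|F|\leq W^{1/2}$ for $|Y|\leq\rho/3$. The maximum modulus of a polynomial of degree at most $d$ grows by a factor at most $3^d$ when the radius is tripled. Therefore $W\leq1+3^d(W^{1/2}+1)$, and $W$ is bounded in terms of $d$. Finally, $c\|p_1\|\leq|F'(0)|\leq W/\rho$.
\end{proof}

\subsection{The main results}

\begin{thm}\label{main}
Let $M$ and $N$ be strongly regular sequences with $M\preceq N$. Let $\varphi$ be a divisor of order $d$ and of class $\cC_{M,N}$, for instance a divisor of class $\cC_M$ or a Weierstrass polynomial with coefficients of class $\cC_N$. The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item The gradient inequality \eqref{cond} holds.
\item Every germ $f$ of class $\cC_{M,N}$ can be written as in \eqref{div}, with $q$ of class $\cC_{M,N}$ and $r_0,\ldots,r_{d-1}$ of class $\cC_N$.
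\item Every germ $f$ of class $\cC_M$ can be written as in \eqref{div}, with $q$ and $r_0,\ldots,r_{d-1}$ of class $\cC_N$.
\end{enumerate}
When they hold, there is a germ $v$ of class $\cC_{M,N}$, with $v(0)\neq0$, such that $v\varphi$ is a Weierstrass polynomial with coefficients of class $\cC_N$.
\end{thm}
\begin{proof}
By Proposition \ref{suff}, (i) implies the last assertion, and also (ii) since $Pq=\varphi\,(vq)$. The inclusions $\cC_M\subset\cC_{M,N}\subset\cC_N$ show that (ii) implies (iii). Proposition \ref{nec} shows that (iii) implies (i).
\end{proof}

\begin{thm}\label{mainan}
Let $M$ be strongly regular, let $\varphi$ be any real-analytic divisor of order $d$, and let $\omega=\omega(\varphi)\in\mathbb{Q}\cap[1,d]$. Every germ $f$ of class $\cC_M$ can be written as in \eqref{div}, with $q$ of class $\cC_{M,M^\omega}$ and $r_0,\ldots,r_{d-1}$ of class $\cC_{M^\omega}$.

Conversely, let $N$ be any weight sequence such that every germ of class $\cC_M$ can be written as in \eqref{div} with $q$ and the $r_j$ of class $\cC_N$. Then $M^\omega\preceq N$, so that $\cC_{M^\omega}\subset\cC_N$.
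\end{thm}
\begin{proof}
The first part follows from Proposition \ref{rational} and Theorem \ref{main} with $N=M^\omega$. For the second, setting $t=0$ in \eqref{div} shows that each germ of one variable of class $\cC_M$ is of class $\cC_N$. Choosing such a germ with $|f^{(j)}(0)|\geq j!\,M_j$, we get $M\preceq N$. Propositions \ref{nec} and \ref{rational} now apply.
\end{proof}

\begin{rem}\label{rempow}
By \eqref{powers}, a divisor of class $\cC_M$, analytic or not, allows division from $\cC_M$ into $\cC_{M^s}$, $s\geq1$, if and only if $s\in\cS(\varphi)$. This condition does not involve $M$. The case $s=1$ characterizes division without loss. The general estimate $N=M^d$ corresponds to $d\in\cS(\varphi)$, and the hyperbolic division theorem for strongly regular classes corresponds to Example \ref{holder}.
\end{rem}

\begin{rem}
If $f$ and $\varphi$ are real-valued, taking real parts in \eqref{div} gives a real-valued quotient and remainder in the same classes.
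\end{rem}

\subsection{Discussion of examples}

\begin{exam}
For $P=x^d-t^k$, Example \ref{onepar} gives the optimal exponent $\max(1,d/k)$; the case $k=2$ is in \cite{Th}. The polynomials $(x-t)^2+t^4$ and $(x-t_1)^2+t_2^2$ are given there as cases where the assumptions on $\Gamma$ fail, and the first is treated by a change of variables. Both have Lipschitz roots, so neither causes any loss. The same conclusion holds for the polynomial of Example \ref{nonlip}, whose roots are neither real nor Lipschitz.
\end{exam}

\begin{exam}\label{compare}
Whenever the theorem of \cite{Th} applies to $P$, the second part of Theorem \ref{mainan} shows that $\omega\leq\sigma$. In general, however, $\sigma$ does not bound the loss. For $P=x^2+t_1x+t_2$, the set $\Gamma$ is a neighborhood of $0$ in $\C$, so $\sigma=1$. Restricting \eqref{defS} to $t_1=0$ and using Example \ref{onepar}, we find $\omega=2$.
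\end{exam}

\begin{exam}
It is asked in \cite{Th} whether $\sigma=1$ for every real-analytic hyperbolic $P$. This is true, as a consequence of Bronshtein's theorem on the roots. Let $(z,\tau)$ be a small complex zero of $P$. Put $x=\Re z$, $t=\Re\tau$ and $\varepsilon=\min_j|z-\mu_j(t)|$, so that $\varepsilon\geq\operatorname{dist}(z,\Gamma)$. We must show that $|\tau-t|\geq c\varepsilon$, and we may assume $\varepsilon>0$ and $|\tau-t|\leq\varepsilon$.

As the roots $\mu_j(t)$ are real, we have $|z-x|\leq\varepsilon$, and $\sz{P}_\varepsilon(x,t)\leq2^d|P(z,t)|$ by \eqref{roots}. Example \ref{holder}, Lemma \ref{equiv} and \eqref{lagrange} then give $\varepsilon^l|D_t^LP(z,t)|\leq C|P(z,t)|$ for $l\leq d$. Since also $\varepsilon^d\leq|P(z,t)|$, Taylor's formula of order $d$ yields
\[
|P(z,t)|=|P(z,\tau)-P(z,t)|\leq C\,\frac{|\tau-t|}{\varepsilon}\,|P(z,t)|,
\]
which is the desired inequality.
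\end{exam}

\end{document}
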